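\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Non-radial weighted Bergman projections]{Strong-type estimates for non-radial weighted Bergman projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30H20, 47B38, 46E22.}
\keywords{Weighted Bergman projections, non-radial weights, Forelli--Rudin estimates, Ancona inequality.}

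\begin{abstract}
Let $\omega$ be a weight on the unit disk, with no symmetry or regularity, and let $p\ne2$. We prove that its Bergman kernel satisfies the Forelli--Rudin estimates in $L^p_\omega$ and $L^{p'}_\omega$ if and only if the Bergman projection $P_\omega$ is bounded on $L^p_\omega$ and division by M\"obius maps is uniformly bounded on $A^2_\omega$. For radial weights, this division property is the $\widehat{\mathcal D}$-condition. For every weight with the division property, we characterize all $v$ such that $P_\omega$ is bounded on $L^p_{v\omega}$, and we show that the $L^p_\omega$-range of $P_\omega$ is either $\{2\}$ or an open interval.
\end{abstract}

\maketitle

\section{Introduction and main results}

Every weight on the unit disk $\D$ determines an orthogonal projection onto the square integrable analytic functions. Whether this projection is bounded on $L^p$ is a basic question about the weight, and it governs the duality theory of the corresponding Bergman spaces.

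For radial weights the question was posed by Dostani\'c \cite{Dos04} and has recently been answered. Pel\'aez and R\"atty\"a \cite{PR21} proved boundedness for all $1<p<\infty$ when the weight belongs to $\widehat{\mathcal D}$, that is, when $\int_r^1\omega\le C\int_{(1+r)/2}^1\omega$. Li and Wang \cite{LW26} proved that boundedness for a single $p\neq2$ forces this condition. R\"atty\"a and Wang \cite{RW26} then treated pairs of radial weights. All three works depend on the expansion of the kernel in monomials. Here we study the problem when rotation invariance is dropped.

A \emph{weight} is a nonnegative integrable function $\omega$ on $\D$. Put $\dd\mu=\omega\dd A$, where $\dd A$ is normalized area measure. We write $\|\cdot\|_p$ for the norm of $L^p_\omega=L^p(\mu)$, and $\|\cdot\|=\|\cdot\|_2$. Let $A^2_\omega$ be the space of analytic functions in $L^2_\omega$. Our only standing assumption is that point evaluations on $A^2_\omega$ are locally uniformly bounded. Let $B_a$ be the reproducing kernel, and set
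\[
B(a)=B_a(a),\qquad k_a=\frac{B_a}{\sqrt{B(a)}},\qquad P_\omega f(a)=\int_\D f\,\overline{B_a}\dd\mu .
\]
We call $P_\omega$ bounded on a space $X$ if $\|P_\omega f\|_X\le C\|f\|_X$ for $f\in X\cap L^2_\omega$. Throughout, $q=p/(p-1)$.

Two kinds of non-radial weights are well studied. If $\omega=|h|^2$ with $h$ analytic and zero-free, then the kernel is explicit and the problem reduces to the theorem of B\'ekoll\'e and Bonami \cite{BB78}; see \cite{Hed02,LS04,Ze13}. If the Laplacian of $-\log\omega$ is pinched between positive multiples of the hyperbolic density, then the kernel decays exponentially in the hyperbolic distance; see \cite{ATTZ25}. For a general weight there is no formula for the kernel and no prescribed rate of decay. Moreover, the modulus of the kernel need not induce a bounded operator, even for radial weights \cite{PR21}.

The role of $\widehat{\mathcal D}$ will be played by a condition that Aleman, Richter and Sundberg \cite{ARS07} used in the study of invariant subspaces. Write $\varphi_a(z)=(a-z)/(1-\overline az)$.

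\begin{definition}
A weight $\omega$ has the \emph{division property} if there is $D\ge1$ such that
\[
\|f\|\le D\|\varphi_af\|,\qquad f\in A^2_\omega,\ a\in\D .
\]
\end{definition}

A radial weight has this property exactly when it belongs to $\widehat{\mathcal D}$. All logarithmically subharmonic weights, all B\'ekoll\'e--Bonami weights and all weights of bounded hyperbolic oscillation have it (Proposition~\ref{prop:examples}).

\begin{theorem}\label{thm:main}
Let $\omega$ be any weight on $\D$, and let $2<p<\infty$. Then the following are equivalent:
\begin{enumerate}
\item there is $C$ such that, for all $a\in\D$,
\[
\|B_a\|_p\le C\,B(a)^{1/q}\quad\text{and}\quad \|B_a\|_q\le C\,B(a)^{1/p};
\]
\item $P_\omega$ is bounded on $L^p_\omega$, and $\omega$ has the division property;
\item $P_\omega$ is bounded on $L^p_\omega$, and there is $C$ such that $|f(a)|^r\le C\,B(a)\|f\|_r^r$ for $r\in\{p,q\}$, $f\in A^2_\omega$ and $a\in\D$.
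\end{enumerate}
\end{theorem}

The case $p<2$ follows by duality. For standard weights, (1) is the estimate of Forelli and Rudin \cite{FR74}, and for $\omega\in\widehat{\mathcal D}$ it is contained in \cite{PR16}. Theorem~\ref{thm:main} says that (1) implies boundedness for \emph{every} weight. It also says that (1) is necessary as soon as $\omega$ has the division property or satisfies the pointwise bound in (3). The radial dichotomy of \cite{LW26} takes the following form.

\begin{corollary}\label{cor:open}
If $\omega$ has the division property, then the set of $p\in(1,\infty)$ for which $P_\omega$ is bounded on $L^p_\omega$ is either $\{2\}$ or an open interval.
\end{corollary}

Bounded intervals occur for weights $|h|^2$ \cite{Ze13}. The set $\{2\}$ occurs for $h(z)=\exp\frac{z+1}{z-1}$, since then $B_0\notin L^p_\omega$ for $p>2$.

The main step is a B\'ekoll\'e--Bonami theorem for all these projections.

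\begin{theorem}\label{thm:weighted}
Let $\omega$ have the division property, let $1<p<\infty$, and let $v:\D\to(0,\infty)$ be measurable. Then $P_\omega$ is bounded on $L^p(v\dd\mu)$ if and only if
\begin{equation}\label{eq:test}
K:=\sup_{a\in\D}\Bigl(\int_\D|k_a|^pv\dd\mu\Bigr)^{1/p}\Bigl(\int_\D|k_a|^qv^{1-q}\dd\mu\Bigr)^{1/q}<\infty .
\end{equation}
In this case its norm is bounded in terms of $D$, $K$ and $p$.
\end{theorem}

Characterizations for arbitrary $v$ were known when $\omega$ is standard \cite{BB78}, and when $\omega$ is radial and two-sided doubling \cite{PRW19,DHWW26}. In those cases the proofs estimate the modulus of the kernel. Theorem~\ref{thm:weighted} also covers spaces arbitrarily close to the Hardy space, where cancellation is indispensable.

In place of a Calder\'on--Zygmund size estimate such as that of \cite{PRWW26}, we compare the kernel with itself. Let $d$ be the hyperbolic distance of curvature $-1$, let $[z,w]$ be the geodesic segment from $z$ to $w$, and put
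\[
\kappa(z,w)=|\langle k_z,k_w\rangle|,\qquad \kappa_N(z,a)=\sup_{y\in\D}e^{-Nd(a,y)}\kappa(z,y).
\]

\begin{theorem}\label{thm:ancona}
If $\omega$ has the division property and $N\ge1$ is an integer, then
\[
\kappa(z,w)\le C(D,N)\,\kappa_N(z,a)\,\kappa_N(w,a),\qquad a\in[z,w].
\]
\end{theorem}

This is an analogue of Ancona's inequality for Green functions \cite{An87}. The supremum in $\kappa_N$ accommodates zeros of the kernel. To deduce Theorem~\ref{thm:weighted}, we write $P_\omega$ as an average of conjugated Cauchy integrals and dominate each of them by a sparse form. Theorem~\ref{thm:ancona} yields an exponential integrability property of the kernels, which allows us to sum these forms.

\begin{remark}
Boundedness alone does not control the constant in (1). For $\omega=1+\varepsilon^{-3}\mathbf 1_{\{|z|<\varepsilon\}}$, expansion in monomials shows that $P_\omega$ is bounded on $L^p_\omega$ uniformly as $\varepsilon\to0$, whereas $\|1\|/\|z\|\to\infty$. For weights that satisfy neither side condition in (2) and (3), we do not characterize boundedness. For radial weights nothing is lost, since boundedness implies the division property by \cite{LW26}.
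\end{remark}

Section~\ref{S2} derives the division property from (1). Section~\ref{S3} proves the sufficiency of \eqref{eq:test}. Section~\ref{S4} proves its necessity and completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:open} is proved in Section~\ref{S5}. The pointwise kernel estimates are proved in Section~\ref{S6}, which depends only on Lemma~\ref{lem:basic}.

\section{From the Forelli--Rudin estimates to the division property}\label{S2}

We begin with some conventions. Pushing $\mu$ forward by a conformal map transports the kernel and the projection, and preserves all our hypotheses with the same constants. We may therefore move any point to $0$, or work in the upper half-plane $\HH$. Put
\[
\dd\lambda=(1-|z|^2)^{-2}\dd A,\qquad \dd m=B\dd\mu,\qquad \Delta(a,R)=\{z:d(a,z)<R\}.
\]
Then $\int\kappa(a,z)^2\dd m(z)=1$, and $\int e^{-sd(a,z)}\dd\lambda(z)$ is a finite constant for $s>1$.

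We use the following standard facts of hyperbolic geometry. Each side of a triangle lies within distance $1$ of the union of the other two. Geodesics with a common endpoint approach each other exponentially. If $x^*$ is the point of a geodesic segment or ray $\gamma$ nearest to $x$, then $d(x,z)\ge d(x,x^*)+d(x^*,z)-C$ for $z\in\gamma$. Finally,
\begin{equation}\label{eq:geo}
1-|\varphi_z(w)|^2\asymp e^{-d(z,w)},\qquad
\bigl|1-\overline{\varphi_y(z)}\varphi_y(w)\bigr|\asymp e^{-\dist(y,[z,w])}.
\end{equation}

\begin{lemma}\label{lem:basic}
For every weight, $\kappa(z,w)\le2e^{-d(z,w)/2}$. If $\omega$ has the division property, then:
\begin{enumerate}
\item[(a)] $0\le\partial\overline\partial\log B(z)\le D^2(1-|z|^2)^{-2}$;
\item[(b)] $\kappa(z,w)\ge1/2$ when $d(z,w)\le2/D$;
\item[(c)] $\int e^{-sd(a,x)}\dd m(x)\le C(D,s)$ for $s>1$ and $a\in\D$;
\item[(d)] on each $\Delta(a,R)$ there is a zero-free analytic $h$ with $|h|^2\asymp B$, with constants depending on $D$ and $R$. In particular, $\kappa(z,y)\lesssim\int_{\Delta(y,1)}\kappa(z,x)\dd\lambda(x)$.
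\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\varphi_z$ is a contraction, so the kernel $(1-\varphi_z(x)\overline{\varphi_z(y)})B_y(x)$ is positive semidefinite. Its determinant at the points $z,w$ gives $\kappa(z,w)^2\le1-|\varphi_z(w)|^2\le4e^{-d(z,w)}$.

Part (a) follows from the extremal formula
\[
B(a)\,\partial\overline\partial\log B(a)=\sup\{|f'(a)|^2:f(a)=0,\ \|f\|\le1\}
\]
on writing $f=\varphi_ag$ with $\|g\|\le D$. The metric $\partial\overline\partial\log B\,|\mathrm dz|^2$ is the pull-back of the Fubini--Study metric under $z\mapsto B_z$. Hence $\arccos\kappa(z,w)\le Dd(z,w)/2$, which gives (b). It follows that $m(\Delta(a,2/D))\le4$, and (c) follows by covering. By (a) and the Riesz decomposition, $\log B$ differs from a harmonic function by a bounded function on $\Delta(a,R)$. This gives $h$, and the last assertion follows from the subharmonicity of $|k_z/h|$.
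\end{proof}

\begin{lemma}\label{lem:harnack}
If $B(z)\le C_0B(a)$ whenever $|\varphi_a(z)|\le1/2$, then $\omega$ has the division property.
\end{lemma}

\begin{proof}
Take $a=0$. On $|z|\le1/2$ we have $|k_0|^2\le C_0B(0)$, and the maximum principle gives $|f|^2\le4C_0B(0)\|zf\|^2$ for $f\in A^2_\omega$. By the Schwarz lemma, $|k_0|^2\ge B(0)/4$ on a disk $|z|<r=r(C_0)\le1/2$. Thus $B(0)\mu(\{|z|<r\})\le4$, and $\|f\|^2\le(16C_0+r^{-2})\|zf\|^2$.
\end{proof}

The next result is a non-radial counterpart of the rigidity of moments found in \cite{LW26}.

\begin{proposition}\label{prop:rigid}
Condition (1) of Theorem~\ref{thm:main} implies the hypothesis of Lemma~\ref{lem:harnack}, and hence the division property.
\end{proposition}

\begin{proof}
By (1) and H\"older's inequality,
\[
|B_a(z)|=|\langle B_a,B_z\rangle|\le C^2\min\{B(a)^{1/q}B(z)^{1/p},\,B(a)^{1/p}B(z)^{1/q}\}.
\]
Fix $\tau\in(q/p,1)$ and $R<1$. The function $H(t)=\max_{|z|=Re^{-t}}\log B(z)$ is bounded and nonincreasing for $t>0$. Let $a$ attain the maximum for a given $t$. Apply Hadamard's three circles theorem to $B_a$ with the parameters $\tau t<t<t/\tau$. Using the first bound on the outer circle and the second on the inner circle, we get
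\[
(1+\tau)H(t)\le4\log C+\tfrac1qH(t)+\tfrac1pH(\tau t)+\tfrac\tau pH(t)+\tfrac\tau qH(t/\tau).
\]
With $\delta(t)=H(t)-H(t/\tau)$, this reads $\frac\tau q\delta(t)\le4\log C+\frac1p\delta(\tau t)$. Since $\tau/q>1/p$, taking suprema bounds $\delta$ independently of $R$.

Let $R\to1$ and put $E(r)=\max_{|z|\le r}\sqrt{B(z)}$. We obtain $E(r)\le C_1E(r^{1/\tau})$, so $E(1/2)\le C_1^jE(r_j)$ with $r_j=2^{-\tau^{-j}}$. The Schwarz lemma, applied to unit vectors of $A^2_\omega$, gives $E(r_j)\le E(0)+4r_jE(1/2)$. Choose $j$ with $4r_jC_1^j\le1/2$. Then $E(1/2)\le2C_1^jE(0)$, and conformal invariance finishes the proof.
\end{proof}

\begin{proposition}\label{prop:examples}
A radial weight has the division property if and only if it belongs to $\widehat{\mathcal D}$. A weight $\omega$ has the division property if $\log\omega$ is subharmonic, or if the arithmetic and geometric means of $\omega$ over the disks $\Delta(a,1)$ are uniformly comparable.
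\end{proposition}

\begin{proof}
Let $\omega$ be radial, and write $B(z)=\sum b_n|z|^{2n}$ with $b_n=\|z^n\|^{-2}$. This sequence is increasing and log-concave, and $\omega\in\widehat{\mathcal D}$ if and only if $b_{2n}\lesssim b_n$; see \cite[Lemma 2.1]{Pel16} and \cite[Section 2]{LW26}. That inequality gives $B(\sqrt r)\lesssim B(r)$, so Lemma~\ref{lem:harnack} applies.

Conversely, assume the division property, fix $n\ge1$, and put $t=b_{n-1}/b_n$. The sequence $b_kt^k$ is nondecreasing up to $k=n$ and nonincreasing afterwards. Integrating Lemma~\ref{lem:basic}(a) gives
\[
\frac n2\le\frac{\sum kb_kt^k}{\sum b_kt^k}\le\frac{D^2t}{1-t}.
\]
Therefore $b_{2n}\le t^{-n}b_n\le e^{2D^2}b_n$.

The other two hypotheses are M\"obius invariant, up to constants, so we may take $a=0$. If $\log\omega$ is subharmonic, then so is $|f|^2\omega$, and $\int_{|z|<1/2}|f|^2\dd\mu\le\frac14\|f\|^2$. In the last case write $\Delta(0,1)=\{|z|<R\}$ and normalize the arithmetic mean to be $1$. Then $\int_{|z|<R}\log^-\omega\dd A\lesssim1$. For $|z|\le R/4$, averaging Poisson kernels gives a probability measure $\sigma$ of bounded density on $\{R/2<|\zeta|<R\}$ with $\log|f(z)|\le\int\log|f|\dd\sigma$. By Jensen's inequality, $|f(z)|^2\lesssim\int_{|\zeta|>R/2}|f|^2\dd\mu$. In both cases $\|f\|\lesssim\|zf\|$.
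\end{proof}

\section{Weighted estimates under the division property}\label{S3}

In this section $\omega$ has the division property, and we prove that \eqref{eq:test} is sufficient. Implied constants may depend on $D$, $K$, $p$ and the parameters in each statement, but on nothing else. Put
\[
c_N(a,b)=\sup_{x,y}e^{-Nd(a,x)-Nd(b,y)}\kappa(x,y).
\]
Then $\kappa\le\kappa_N\le c_N\le2e^{-d/2}$. The function $\log\kappa_N$ is $N$-Lipschitz in its second variable, and $\log c_N$ is $N$-Lipschitz in each variable. For $r\ge1$, Lemma~\ref{lem:basic}(d) gives
\begin{equation}\label{eq:avg}
\begin{aligned}
\kappa_N(z,a)^r&\lesssim\int e^{-Nrd(a,y)}\kappa(z,y)^r\dd\lambda(y),\\
c_N(a,b)^r&\lesssim\iint e^{-Nr(d(a,x)+d(b,y))}\kappa(x,y)^r\dd\lambda(x)\dd\lambda(y).
\end{aligned}
\end{equation}
We need the following pointwise estimates, which are proved in Section~\ref{S6}.

\begin{proposition}\label{prop:kernel}
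If $t=\dist(y,[z,w])$, then
\begin{align}
\kappa(z,w)&\lesssim e^{2Nt}\kappa_N(z,y)\kappa_N(w,y),\label{eq:A1}\\
\kappa_N(z,w)&\lesssim e^{2Nt}\kappa_N(z,y)c_N(y,w),\label{eq:A2}\\
c_N(z,w)&\lesssim e^{2Nt}c_N(z,y)c_N(y,w).\label{eq:A3}
\end{align}
Moreover, with $\phi_x=1-\overline x\varphi_x$,
\begin{equation}\label{eq:local}
\|\phi_xk_0\|\le\kappa(0,x)+D\|(1-|\varphi_x|^2)k_0\|,\qquad x\in\D .
\end{equation}
\end{proposition}

\subsection{Carleson densities}

\begin{definition}
A function $V\ge0$ is a \emph{Carleson density} if $V(x)\le e^{6d(x,y)}V(y)$ for all $x,y$, and
\[
[V]:=\sup_a\int\kappa(a,y)^2V(y)\dd\lambda(y)<\infty .
\]
We write $M(a,z)=M_V(a,z)$ for the integral of $V$ over $[a,z]$ with respect to hyperbolic length $\mathrm d\ell$.
\end{definition}

Constants may depend on an upper bound for $[V]$. By Lemma~\ref{lem:basic}(b), $V$ is bounded, and hence Lipschitz. Since geodesics ending at $z$ approach each other exponentially,
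\begin{equation}\label{eq:Mlip}
|M(a,z)-M(a',z)|\lesssim1+d(a,a').
\end{equation}

\begin{lemma}\label{lem:ray}
Let $V$ be a Carleson density. Let $s>0$ and a positive measure $\pi$ satisfy $\int e^{-sd(x,y)}\dd\pi(x)\lesssim V(y)$ for all $y$. If $\gamma$ is a geodesic segment or ray starting at $z$, then
\[
\int e^{-s\dist(x,\gamma)-\varepsilon M(x,z)}\dd\pi(x)\lesssim\frac1\varepsilon,\qquad0<\varepsilon\le1 .
\]
\end{lemma}

\begin{proof}
Let $z_i\in\gamma$ be at distance $i=0,1,\dots$ from $z$. Given $x$, choose $z_i$ within distance $1$ of the point of $\gamma$ nearest to $x$. Then $\dist(x,\gamma)\ge d(x,z_i)-1$. Also $z_i$ is at bounded distance from $[x,z]$, so $M(x,z)\ge M(z_i,z)-C$ by \eqref{eq:Mlip}. The integral is thus at most a constant times
\[
\sum_iV(z_i)e^{-\varepsilon M(z_i,z)}\lesssim1+\int_\gamma V(y)e^{-\varepsilon M(y,z)}\dd\ell(y)\le1+\frac1\varepsilon .\qedhere
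\]
\end{proof}

\begin{lemma}\label{lem:Vs}
For $1<s\le2$, the function $V_s(y)=\int e^{-sd(x,y)}\dd m(x)$ is a Carleson density, and
\begin{equation}\label{eq:moment}
\iint|\phi_x|^s|k_0|^2\dd\mu\dd m(x)\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi_x$ takes values in the disk $|\zeta-1|<1$. Fix $\theta\in(\frac\pi{2s},\frac\pi2)$ and put $C_1=1/|\cos s\theta|$. We claim that
\begin{equation}\label{eq:sector}
|\phi_x|^s+C_1\re\phi_x^s\lesssim|\phi_x|^2+(1-|x|^2)^s+(1-|\varphi_x|^2)^s .
\end{equation}
Where $|\arg\phi_x|\ge\theta$, the left side is nonpositive. Elsewhere,
\[
|\phi_x|\lesssim2\re\phi_x=|\phi_x|^2+1-|x|^2|\varphi_x|^2\le|\phi_x|^2+(1-|x|^2)+(1-|\varphi_x|^2),
\]
and the claim follows.

Integrate \eqref{eq:sector} against $|k_0|^2\dd\mu$. By the reproducing property, $\re\phi_x^s$ has integral $\phi_x(0)^s\ge0$. Together with \eqref{eq:local}, this gives
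\[
\int|\phi_x|^s|k_0|^2\dd\mu\lesssim\kappa(0,x)^2+(1-|x|^2)^s+\int(1-|\varphi_x|^2)^s|k_0|^2\dd\mu .
\]
Integration in $\mathrm dm(x)$ and Lemma~\ref{lem:basic}(c) prove \eqref{eq:moment}.

Since $\phi_y(y)=1$, we have $\kappa(0,y)^2\le\int|\phi_y|^4|k_0|^2\dd\mu$. By \eqref{eq:geo}, $|\phi_y(z)|\asymp e^{-\dist(y,[0,z])}$. Taking points $z_i$ at unit spacing on $[0,z]$, we get
\[
\int|\phi_y(z)|^4e^{-sd(x,y)}\dd\lambda(y)\lesssim\sum_ie^{-sd(x,z_i)}\lesssim|\phi_x(z)|^s .
\]
Hence \eqref{eq:moment} yields $\int\kappa(0,y)^2V_s(y)\dd\lambda(y)\lesssim1$. By invariance, $[V_s]\lesssim1$.
\end{proof}

\subsection{Exponential integrability of the kernels}

Assume \eqref{eq:test}, and put
\[
X=L^p(v\dd\mu),\quad X'=L^q(v^{1-q}\dd\mu),\quad\nu(a)=\|k_a\|_X,\quad\nu'(a)=\|k_a\|_{X'} .
\]
Then $1\le\nu\nu'\le K$. If $d(a,y)\le2/D$, then $1/2\le\kappa(a,y)\le\nu(a)\nu'(y)$, so $\nu(y)\le2K\nu(a)$. Thus
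\[
\nu(y)\lesssim e^{\Lambda d(a,y)}\nu(a),\qquad\Lambda=\tfrac D2\log(2K),
\]
for all $a,y$, and likewise for $\nu'$. Fix an integer $N\ge\Lambda+8$, and set $k_a^*(z)=\sqrt{B(z)}\,\kappa_N(z,a)\ge|k_a(z)|$. By \eqref{eq:avg}, $\|k_a^*\|\lesssim1$ and $\|k_a^*\|_X\lesssim\nu(a)$.

\begin{proposition}\label{prop:exp}
Let $V$ be a Carleson density. There is $\varepsilon\gtrsim1$ such that, for all $a$,
\begin{gather}
\int c_N(a,y)^p\nu(y)^pV(y)\dd\lambda(y)\lesssim\nu(a)^p,\label{eq:embed}\\
\bigl\|k_a^*e^{\varepsilon M(a,\cdot)}\bigr\|_X\lesssim\nu(a).\label{eq:exp}
\end{gather}
The same holds with $q,X',\nu'$ in place of $p,X,\nu$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $X$.

\emph{Step 1.} We have $M(y,z)\lesssim\int_{\dist(x,[y,z])\le1}V(x)\dd\lambda(x)$. Hence \eqref{eq:A2} and \eqref{eq:avg} give
\begin{equation}\label{eq:first}
\int M(y,z)\kappa_N(z,y)^2\dd m(z)\lesssim\int\|k_x^*\|^2c_N(x,y)^2V(x)\dd\lambda(x)\lesssim1 .
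\end{equation}

\emph{Step 2.} Fix $a$. Apply the reproducing formula at $y$ to $(1-\overline{\varphi_y(a)}\varphi_y)^{2N}k_a$. By \eqref{eq:geo},
\[
\kappa(a,y)\lesssim\int e^{-2N\dist(y,[a,z])}\kappa(a,z)\kappa(y,z)\dd m(z).
\]
Let $j\ge1$. By \eqref{eq:A1} and \eqref{eq:first}, the set where $M(y,z)>j$ contributes at most $Cj^{-1}\kappa_N(a,y)$. Denote the remaining part by $S(y)$. Average the resulting inequality over unit disks, use Lemma~\ref{lem:basic}(d), and take the supremum that defines $\kappa_N$. This gives
\[
\kappa_N(a,y)\le\frac Cj\kappa_N(a,y)+C\Bigl(\int e^{-Npd(y,x)}S(x)^p\dd\lambda(x)\Bigr)^{1/p},
\]
with $C$ independent of $j$. Fix $j=2C$ and absorb the first term.

Since $\kappa(a,z)\kappa(y,z)\dd m=|k_ak_y|\dd\mu$, H\"older's inequality and \eqref{eq:test} give
\[
S(y)^p\nu(y)^p\lesssim\int e^{-8\dist(y,[a,z])-M(y,z)/j}\,|k_a(z)|^pv(z)\dd\mu(z).
\]
By the choice of $N$, and by Lemma~\ref{lem:ray} with $\mathrm d\pi=V\dd\lambda$ and $s=8$,
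\[
\int\kappa(a,y)^p\nu(y)^pV(y)\dd\lambda(y)\lesssim\int S^p\nu^pV\dd\lambda\lesssim\nu(a)^p .
\]
This holds for all $a$, so \eqref{eq:embed} follows from \eqref{eq:avg}.

\emph{Step 3.} We use the device of Khas'minskii \cite{Kh59}. Let $M_n=\min(M,n)$ and $0<\eta\le1$, and put
\[
E_n(a)=\int(k_a^*)^pe^{\eta M_n(a,\cdot)}v\dd\mu,\qquad E_n=\sup_a\frac{E_n(a)}{\nu(a)^p}<\infty .
\]
By the fundamental theorem of calculus and \eqref{eq:Mlip},
\begin{align*}
e^{\eta M_n(a,z)}&\le1+\eta\int_{[a,z]}V(y)e^{\eta M_n(y,z)}\dd\ell(y)\\
&\le1+C\eta\int_{\dist(y,[a,z])\le1}V(y)e^{\eta M_n(y,z)}\dd\lambda(y).
\end{align*}
For these $y$, \eqref{eq:A2} gives $k_a^*(z)\lesssim c_N(a,y)k_y^*(z)$. Therefore
\[
E_n(a)\le C\nu(a)^p+C\eta\int c_N(a,y)^pE_n(y)V(y)\dd\lambda(y).
\]
By \eqref{eq:embed}, $E_n\le C+C\eta E_n$. Choose $\eta$ small and let $n\to\infty$.
\end{proof}

\subsection{Reduction to Cauchy integrals}

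\begin{lemma}\label{lem:rep}
After a suitable conformal transfer of $\mu$ to $\HH$, we have
\begin{equation}\label{eq:rep}
B_w(z)=\frac{2i}{z-\overline w}\int_\HH(\im x)\,k_x(z)\overline{k_x(w)}\dd m(x),\qquad z,w\in\HH .
\end{equation}
In particular, $\int(\im x)\kappa(x,z)^2\dd m(x)=\im z$.
\end{lemma}

\begin{proof}
For $z,w\in\D$, consider the following identity in $\zeta\in\partial\D$:
\[
\int_\D\frac{1-|x|^2}{|\zeta-x|^2}B_w(x)\overline{B_z(x)}\dd\mu(x)=\frac{(1-z\overline w)B_w(z)}{(1-\overline\zeta z)(1-\zeta\overline w)} .
\]
Both sides are integrable in $\zeta$. For $n\ge0$, both have mean $z^nB_w(z)$ against $\zeta^n$ and mean $\overline w^nB_w(z)$ against $\overline\zeta^n$. So we may fix $\zeta$ for which the identity holds for all $z,w$ in a countable dense set.

The left side is the Gram matrix of the functions $B_z$ in $L^2$ of a fixed measure, and the right side is continuous in $(z,w)$. Hence $z\mapsto B_z$ extends continuously from the dense set into this $L^2$ space, and the identity holds for all $z,w$. The map $x\mapsto i(\zeta+x)/(\zeta-x)$ turns it into \eqref{eq:rep}.
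\end{proof}

For the rest of the section we work in $\HH$, where \eqref{eq:geo} becomes
\begin{equation}\label{eq:geoH}
e^{-d(z,w)}\asymp\frac{\im z\,\im w}{|z-\overline w|^2},\qquad
e^{-\dist(y,[z,w])}\asymp\frac{|z-\overline w|\im y}{|z-\overline y|\,|w-\overline y|}.
\end{equation}
For a dyadic interval $J$, let $a_J$ be the point at height $|J|$ above its center, and put
\begin{gather*}
S_J=J\times(0,|J|],\qquad T_J=J\times(|J|/2,|J|],\\
Q_J=3J\times(0,|J|],\qquad R_J=5J\times(0,2|J|].
\end{gather*}
The next proof follows the stopping time argument of Lerner \cite{Le16}.

\begin{lemma}\label{lem:sparse}
Let $\alpha,\beta$ be complex measures with compact support in $\HH$. There is a finite family $\mathcal S$ of dyadic intervals, with $\sum_{J\in\mathcal S,\,J\subset L}|J|\le2|L|$ for every dyadic $L$, such that
\[
\Bigl|\iint\frac{\dd\alpha(w)\dd\beta(z)}{z-\overline w}\Bigr|\le C\sum_{J\in\mathcal S}\frac{|\alpha|(Q_J)\,|\beta|(Q_J)}{|J|}.
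\]
\end{lemma}

\begin{proof}
Put $\alpha_I=|\alpha|(Q_I)/|I|$ and $H_I(z)=\int_{Q_I}(z-\overline w)^{-1}\dd\alpha(w)$. The function $H_I$ is the Cauchy integral of the Poisson balayage of $\alpha|_{Q_I}$, which has $L^1$ norm at most $\alpha_I|I|$. By Kolmogorov's theorem \cite[Chapter III]{Ga07}, the nontangential maximal function of $H_I$ has weak $L^1$ norm at most $C\alpha_I|I|$.

Call the maximal dyadic $J\subsetneq I$ with $\alpha_J>C_0\alpha_I$ or $\sup_{T_J}|H_I|>C_0\alpha_I$ the children of $I$. By this weak type bound and the Hardy--Littlewood theorem, their total length is at most $|I|/2$ when $C_0$ is a large absolute constant.

On $S_I\setminus\bigcup S_J$ we have $|H_I|\le C_0\alpha_I$. Let $J$ be a child, $\widehat J$ its dyadic parent, $z\in S_J$ and $z_0\in T_{\widehat J}$. Then $|H_I(z_0)|\le C_0\alpha_I$, and
\begin{align*}
|H_I(z)-H_J(z)-H_I(z_0)|&\lesssim\int_{Q_I}\frac{|J|\dd|\alpha|(w)}{(|J|+|z_0-\overline w|)^2}\\
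&\lesssim\sum_{\widehat J\subset L\subset I}\frac{|J|}{|L|}\alpha_L\lesssim\alpha_I .
\end{align*}
Hence $|H_I|\le C\alpha_I+\sum_J|H_J|\mathbf 1_{S_J}$ on $S_I$. Iterate, starting from $[-2^n,0)$ and $[0,2^n)$ with $n$ large, and discard the intervals whose boxes $S_J$ miss the support of $\beta$.
\end{proof}

\begin{lemma}\label{lem:packing}
Suppose that $\pi_J\ge0$ and $\sum_{J\subset I}\pi_Jc_2(a_I,a_J)^2\lesssim1$ for every dyadic $I$. Then $V=\sum_J\pi_Je^{-6d(\cdot,a_J)}$ is a Carleson density with $[V]\lesssim1$.
\end{lemma}

\begin{proof}
Since $\kappa(a,y)\le e^{2d(y,a_J)}c_2(a,a_J)$, it suffices to bound $\sum_J\pi_Jc_2(a,a_J)^2$. Let $a\in T_{I_0}$, and let $I_0\subset I_1\subset\cdots$ be the dyadic ancestors of $I_0$. For each $J$, take the least $n$ such that $J$ lies in one of the three dyadic intervals $I\subset3I_n$ of length $|I_n|$. By \eqref{eq:geoH}, $a_I$ is at bounded distance from $[a,a_J]$. So \eqref{eq:A3} gives $c_2(a,a_J)^2\lesssim2^{-n}c_2(a_I,a_J)^2$. Now sum over $J$, $I$ and $n$.
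\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:weighted}]
By truncation, it suffices to estimate $\langle P_\omega f,g\rangle$ for bounded, compactly supported $f\in X$ and $g\in X'$. Insert \eqref{eq:rep}, and for each $x$ apply Lemma~\ref{lem:sparse} to the measures $\overline{k_x}f\dd\mu$ and $k_x\overline g\dd\mu$. The resulting family $\mathcal S_x$ is measurable in $x$, because it is defined by inequalities between continuous functions of $x$. We obtain
\[
|\langle P_\omega f,g\rangle|\lesssim\int\sum_{J\in\mathcal S_x}\frac{\im x}{|J|}\Bigl(\int_{Q_J}|k_xf|\dd\mu\Bigr)\Bigl(\int_{Q_J}|k_xg|\dd\mu\Bigr)\dd m(x)=\mathrm I+\mathrm{II},
\]
where $\mathrm I$ contains the terms with $x\in R_J$, and $\mathrm{II}$ those with $x\notin R_J$.

\emph{Estimate of $\mathrm I$.} Put $\theta_x(z)=\im x/|z-\overline x|\asymp e^{-\dist(x,[z,\infty))}$, where $[z,\infty)$ is the vertical ray. For fixed $x,z,w$,
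\[
\sum_{J:\ x\in R_J,\ z,w\in Q_J}\frac{\im x}{|J|}\lesssim\min\{\theta_x(z),\theta_x(w)\}\le\theta_x(w)^{1/p}\theta_x(z)^{1/q}.
\]
Thus
\[
\mathrm I\lesssim\int\Bigl(\int\theta_x^{1/p}|k_xf|\dd\mu\Bigr)\Bigl(\int\theta_x^{1/q}|k_xg|\dd\mu\Bigr)\dd m(x).
\]
The function $W_x=e^{-6\dist(\cdot,[x,\infty))}$ is a Carleson density with $[W_x]\lesssim1$, since $\kappa^2\le4e^{-d}$. The triangle with vertices $x,z,\infty$ is thin, so
\begin{equation}\label{eq:W}
\log(1/\theta_x(z))\lesssim1+M_{W_x}(x,z).
\end{equation}
By Proposition~\ref{prop:exp}, there is $\delta\in(0,1]$ with $\|k_x\theta_x^{-2\delta}\|_X\lesssim\nu(x)$ and $\|k_x\theta_x^{-2\delta}\|_{X'}\lesssim\nu'(x)$.

Now take $s=1+\delta$ and $M=M_{V_s}$. Lemma~\ref{lem:Vs}, Proposition~\ref{prop:exp} and the Cauchy--Schwarz inequality give $\varepsilon>0$ with
\[
\bigl\|k_x\theta_x^{-\delta}e^{\varepsilon M(x,\cdot)}\bigr\|_X\,\bigl\|k_x\theta_x^{-\delta}e^{\varepsilon M(x,\cdot)}\bigr\|_{X'}\lesssim1 .
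\]
By H\"older's inequality,
\[
\mathrm I\lesssim\int\bigl\|f\theta_x^{s/p}e^{-\varepsilon M(x,\cdot)}\bigr\|_X\,\bigl\|g\theta_x^{s/q}e^{-\varepsilon M(x,\cdot)}\bigr\|_{X'}\dd m(x).
\]
Lemma~\ref{lem:ray}, with $\pi=m$ and $\gamma=[z,\infty)$, shows that $\int\theta_x(z)^se^{-\varepsilon M(x,z)}\dd m(x)\lesssim1$ for every $z$. H\"older's inequality in $x$ now gives $\mathrm I\lesssim\|f\|_X\|g\|_{X'}$.

\emph{Estimate of $\mathrm{II}$.} If $x\notin R_J$ and $w\in Q_J$, then $a_J$ is at bounded distance from $[x,w]$, by \eqref{eq:geoH}. So \eqref{eq:A1} gives $|k_x(w)|\lesssim\kappa_2(x,a_J)k^*_{a_J}(w)$, and
\begin{gather*}
\mathrm{II}\lesssim\sum_J\pi_J\Bigl(\int_{Q_J}k^*_{a_J}|f|\dd\mu\Bigr)\Bigl(\int_{Q_J}k^*_{a_J}|g|\dd\mu\Bigr),\\
\pi_J=\int_{\{x\notin R_J:\ J\in\mathcal S_x\}}\frac{\im x}{|J|}\kappa_2(x,a_J)^2\dd m(x).
\end{gather*}

We verify the hypothesis of Lemma~\ref{lem:packing}. Fix $I$ and $x$. Every $J\subset I$ with $x\notin R_J$ lies in a maximal dyadic $L\subset I$ with $x\notin R_L$. By \eqref{eq:A2} and \eqref{eq:A3}, applied at $a_L$,
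\[
\kappa_2(x,a_J)^2c_2(a_I,a_J)^2\lesssim\frac{|J|^2}{|L|^2}\,\kappa_2(x,a_L)^2c_2(a_I,a_L)^2 .
\]
The packing condition for $\mathcal S_x$ therefore gives
\[
\sum_{J\in\mathcal S_x,\ J\subset L}\frac{\im x}{|J|}\kappa_2(x,a_J)^2c_2(a_I,a_J)^2\lesssim\frac{\im x}{|L|}\kappa_2(x,a_L)^2c_2(a_I,a_L)^2 .
\]
For $L=I$, \eqref{eq:avg} and Lemma~\ref{lem:rep} bound the integral of the right side in $\mathrm dm(x)$ by
\[
\frac C{|I|}\int e^{-4d(a_I,y)}\im y\dd\lambda(y)\lesssim1 .
\]
For $L\ne I$, maximality gives $x\in R_{\widehat L}$, so $\im x/|L|\asymp e^{-d(x,a_L)}$. Since $\kappa_2^2\le4e^{-d}$, these $L$ contribute at most a constant times
\[
\sum_LV_2(a_L)c_2(a_I,a_L)^2\lesssim\int c_2(a_I,y)^2V_2(y)\dd\lambda(y)\lesssim1 .
\]
The last step uses \eqref{eq:avg}, Lemma~\ref{lem:Vs}, and the fact that $\log V_2$ is $2$-Lipschitz.

Thus $V=\sum\pi_Je^{-6d(\cdot,a_J)}$ is a Carleson density with $[V]\lesssim1$. With $M=M_V$, Proposition~\ref{prop:exp} gives
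\[
\mathrm{II}\lesssim\sum_J\pi_J\bigl\|f\mathbf 1_{Q_J}e^{-\varepsilon M(a_J,\cdot)}\bigr\|_X\,\bigl\|g\mathbf 1_{Q_J}e^{-\varepsilon M(a_J,\cdot)}\bigr\|_{X'} .
\]
If $z\in Q_J$, then $a_J$ is at bounded distance from $[z,\infty)$. Lemma~\ref{lem:ray}, with $\pi=\sum\pi_J\delta_{a_J}$ and $s=6$, gives $\sum_J\pi_J\mathbf 1_{Q_J}(z)e^{-\varepsilon M(a_J,z)}\lesssim1$. By H\"older's inequality in $J$, we conclude that $\mathrm{II}\lesssim\|f\|_X\|g\|_{X'}$.
\end{proof}

\section{From boundedness to kernel estimates via testing functions}\label{S4}

We return to the disk and prove the converse statements. The first argument uses Cauchy transforms of annihilating measures, a standard tool in polynomial approximation (see \cite{ARS09}).

\begin{proof}[Proof of necessity in Theorem~\ref{thm:weighted}]
Suppose that $P_\omega$ is bounded on $X$, and hence on $X'$. Constants may now depend on its norm, but not on $K$. Let $u\in A^2_\omega\cap X$ and $u'\in A^2_\omega\cap X'$ be unit vectors of $X$ and $X'$. We claim that
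\begin{equation}\label{eq:uu}
|u(0)u'(0)|\lesssim B(0).
\end{equation}
Taking for $u$ and $u'$ multiples of $P_\omega f$ and $P_\omega g$, we then get $|\langle f,k_0\rangle\langle g,k_0\rangle|\lesssim\|f\|_X\|g\|_{X'}$. This is \eqref{eq:test} at $a=0$, and the general case follows by invariance.

For $g\in L^2_\omega$, put
\[
Tg(\zeta)=\int\frac{\overline{(g-P_\omega g)(z)}}{z-\zeta}\dd\mu(z).
\]
If $f\in A^2_\omega$, then $(f-f(\zeta))/(z-\zeta)\in A^2_\omega$. Hence
\begin{equation}\label{eq:cauchy}
f(\zeta)Tg(\zeta)=\int\frac{f(z)\overline{(g-P_\omega g)(z)}}{z-\zeta}\dd\mu(z)\quad\text{for a.e. }\zeta\in\D .
\end{equation}
Let $E\subset\D$ be a Euclidean disk of radius $r$. Since $\int_E|z-\zeta|^{-1}\dd A(\zeta)\le2r$, we get
\[
\int_E|u||Tg|\dd A\lesssim r\|g\|_{X'},\qquad\int_E|u'||Tg|\dd A\lesssim r\|g\|_X .
\]
Interpolation with change of measures \cite{SW58}, at the midpoint, gives
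\begin{equation}\label{eq:interp}
\int_E|uu'|^{1/2}|Tg|\dd A\lesssim r\|g\|,\qquad g\in L^2_\omega .
\end{equation}

Take a zero-free analytic $h$ with $|h|^2\asymp B$ on $|z|<3/4$, and put $F=uu'/h^2$. Let $b$ maximize $(1/2-|b|)^2|F(b)|$ on $|b|\le1/2$, and let $E$ have center $b$ and radius $r=(1/2-|b|)/20$. Then $|F|\le4|F(b)|$ on the concentric disk of radius $10r$. By the Schwarz lemma, $|F|\ge|F(b)|/2$ on $E$.

The function $g=\overline{(z-b)}\,k_b$ is orthogonal to $A^2_\omega$, and $\|g\|\le2$. By \eqref{eq:cauchy} and the division property,
\[
\frac1{r^2}\int_Ek_b\,Tg\dd A=\int\min\Bigl\{1,\frac{|z-b|^2}{r^2}\Bigr\}|k_b|^2\dd\mu\ge\frac{\|\varphi_bk_b\|^2}{16}\ge\frac1{16D^2}.
\]
Since $|k_b|\le\sqrt B\asymp|h|$, \eqref{eq:interp} yields $r^2|F(b)|^{1/2}\lesssim r$. Therefore $|F(0)|\lesssim r^2|F(b)|\lesssim1$, which is \eqref{eq:uu}.
\end{proof}

To pass from \eqref{eq:test} to the Forelli--Rudin estimates, we remove the zeros of the kernel. We use Horowitz's product \cite{Ho74} and Luecking's averaged form of Jensen's formula \cite{Lu96}.

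\begin{lemma}\label{lem:zerofree}
If $\omega$ has the division property, then there is a zero-free $G\in A^2_\omega$ with $|G(0)|^2\ge B(0)$ and $\|G\|\le C(D)$.
\end{lemma}

\begin{proof}
Let $x_j$ be the zeros of $k_0$, with multiplicity, and let $k_0(x)\neq0$. The function $\log|\phi_x\circ\varphi_x|=\log|1-\overline xz|$ has mean zero on each circle $|z|=r$, and $|\phi_xk_0|\le\|\phi_xk_0\|\sqrt B$. By Lemma~\ref{lem:basic}(a), the mean of $\log|k_0\circ\varphi_x|$ on that circle is therefore at most
\[
\log\|\phi_xk_0\|+\tfrac12\log B(x)+\tfrac{D^2}2\log\tfrac1{1-r^2}.
\]
Apply Jensen's formula and integrate against $2r\dd r$. With $t_j=|\varphi_x(x_j)|$, we get
\[
\log|k_0(x)|+\sum_j\Bigl(\log\frac1{t_j}-\frac{1-t_j^2}2\Bigr)\le\log\|\phi_xk_0\|+\tfrac12\log B(x)+\tfrac{D^2}2 .
\]
Each summand is at least $(1-t_j)^2$, so $\sum(1-|x_j|)^2<\infty$. Thus, with $b_j=|x_j|\varphi_{x_j}/x_j$, the product $H=\prod b_j(2-b_j)$ converges. It has exactly the zeros $x_j$, and $0<H(0)\le1$.

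Put $G=k_0/H$. Since $\log|2-b_j(x)|\ge\log(2-t_j)\ge(1-t_j^2)/2$, we obtain
\[
|G(x)|^2\le e^{D^2}B(x)\|\phi_xk_0\|^2 .
\]
Now apply \eqref{eq:moment} with $s=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Proposition~\ref{prop:rigid} gives the division property, and \eqref{eq:test} holds with $v=1$. So $P_\omega$ is bounded on $L^p_\omega$ by Theorem~\ref{thm:weighted}. The pointwise bound in (3) follows from H\"older's inequality. Thus (2) and (3) hold.

The implication $(3)\Rightarrow(1)$ follows from the identity
\begin{equation}\label{eq:dual}
\|B_a\|_{r/(r-1)}=\sup\{|P_\omega f(a)|:f\in L^2_\omega,\ \|f\|_r\le1\}.
\end{equation}
(For B\'ekoll\'e--Bonami weights this observation is in \cite{ATTZ25}.)

Assume (2), take $a=0$, and let $G$ be as in Lemma~\ref{lem:zerofree}. Since $\mu$ is finite and $p>2$, we have $G^{2/p}\in A^2_\omega\cap L^p_\omega$. Hence
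\[
B(0)^{1/p}\le|G(0)|^{2/p}\le\|G\|^{2/p}\|B_0\|_q\lesssim\|B_0\|_q .
\]
Theorem~\ref{thm:weighted} gives $\|B_0\|_p\|B_0\|_q\lesssim B(0)$, so $\|B_0\|_p\lesssim B(0)^{1/q}$.

Next, if $u\in A^2_\omega\cap L^p_\omega$, then $\|uG^{1-2/p}\|\lesssim\|u\|_p$ by H\"older's inequality. Evaluation at $0$ gives $|u(0)|\lesssim B(0)^{1/p}\|u\|_p$. By \eqref{eq:dual} with $r=p$, we get $\|B_0\|_q\lesssim B(0)^{1/p}$. This proves (1).
\end{proof}

\section{The range of exponents}\label{S5}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
By duality, interpolation and Theorem~\ref{thm:main}, it suffices to show that if (1) holds for some $p>2$, then it holds for slightly larger exponents. We use Section~\ref{S3} with $v=1$. By invariance it is enough to estimate $k_i$, where $i\in\HH$.

By (1) and $\|k_a\|_p\|k_a\|_q\ge1$, we have $\|k_a\|_r^r\asymp B(a)^{r/2-1}$ for $r\in\{p,q\}$. By Proposition~\ref{prop:rigid}, the function $\psi(z)=\log(B(z)\im z)$ has bounded oscillation on hyperbolic disks of radius $1$.

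Consider disjoint dyadic intervals $J\subset I$, and put $t_J=e^{d(a_I,a_J)/2}c_N(a_I,a_J)$. Since $c_2^2\le4e^{-d}$, the sum $\sum e^{-6d(\cdot,a_J)}$ is a Carleson density by Lemma~\ref{lem:packing}. So \eqref{eq:embed} gives
\begin{equation}\label{eq:anti}
\sum_J\frac{|J|}{|I|}\,t_J^r\,e^{(r/2-1)(\psi(a_J)-\psi(a_I))}\lesssim1,\qquad r\in\{p,q\}.
\end{equation}
If $\rho=d(a_I,x)+d(a_J,y)$, then
\[
e^{d(a_I,a_J)/2}\kappa(x,y)\le\min\{2e^{\rho/2},\,t_Je^{N\rho}\}\le2t_J^{1/N}e^{2\rho}.
\]
Hence $c_2(a_I,a_J)^2\lesssim t_J^{2/N}|J|/|I|$.

Call the maximal dyadic $J\subset I$ with $|\psi(a_J)-\psi(a_I)|>L$ the children of $I$. Apply \eqref{eq:anti} with $r=p$ to the children where this difference is positive, and with $r=q$ to the others. By H\"older's inequality, the sum of $c_2(a_I,a_J)^2$ over the children tends to $0$ as $L\to\infty$, uniformly in $I$. By \eqref{eq:A3}, we may fix $L$ so that the sum over the $n$-th generation is at most $C2^{-n}$.

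Let $\mathcal F$ consist of the roots $[-1,0)$, $[0,1)$, $[2^n,2^{n+1})$, $[-2^{n+1},-2^n)$, $n\ge0$, and all their descendants. The maximal members of $\mathcal F$ inside any dyadic interval are disjoint. So \eqref{eq:A3} shows that Lemma~\ref{lem:packing} applies with $\pi_J=\mathbf 1_{\mathcal F}(J)$. Thus
\[
V=\sum_{J\in\mathcal F}e^{-6d(\cdot,a_J)}+W_i+V_2
\]
is a Carleson density with $[V]\lesssim1$. Write $M(z)=M_V(i,z)$.

If $z\in S_J$ and $J\in\mathcal F$, then $a_J$ is at bounded distance from $[i,z]$. So there are at most $C(1+M(z))$ such $J$. If $z$ lies in the box of a root $I$, then $d(i,a_I)\lesssim1+\log|z+i|$. If it lies in no such box, then $d(i,z)\lesssim1+\log|z+i|$. Together with \eqref{eq:W}, this gives
\[
|\psi(z)-\psi(i)|+\log|z+i|\lesssim1+M(z).
\]
Consequently,
\[
|k_i(z)|^2\le4B(z)e^{-d(i,z)}\lesssim B(i)e^{CM(z)},\qquad
\frac1{B(z)}\lesssim\frac{e^{CM(z)-d(i,z)}}{B(i)} .
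\]
The first bound and \eqref{eq:exp} give $\|k_i\|_r^r\lesssim B(i)^{r/2-1}$ for $r$ slightly larger than $p$.

Averaging Lemma~\ref{lem:ray}, with $\pi=m$ and $s=2$, over all rays from $i$ gives $\int e^{-d(i,z)-M(z)}\dd m(z)\lesssim1$. By the second bound, $\int e^{-\ell M}\dd\mu\lesssim1/B(i)$ for all large $\ell$. For $r$ slightly smaller than $q$, the number $\ell=\varepsilon qr/(q-r)$ is large, and so
\[
\|k_i\|_r^r\le\bigl\|k_ie^{\varepsilon M}\bigr\|_q^r\Bigl(\int e^{-\ell M}\dd\mu\Bigr)^{1-r/q}\lesssim B(i)^{r/2-1}.
\]
These two estimates are (1) for exponents slightly larger than $p$.
\end{proof}

\section{Pointwise estimates for weighted Bergman kernels}\label{S6}

It remains to prove Theorem~\ref{thm:ancona} and Proposition~\ref{prop:kernel}. We assume the division property, and we write $x$ for the variable in $\D$.

\begin{lemma}\label{lem:jet}
Let $z\in\D$, $n\ge1$ and $u=(1-\overline zx)^nk_z$. Let $u_0$ be the orthogonal projection of $u$ onto $A^2_\omega\ominus x^nA^2_\omega$. Then
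\begin{equation}\label{eq:jet}
\|u-u_0\|\le nD^n\bigl\|(1-|x|^2)|1-\overline zx|^{n-1}k_z\bigr\| .
\end{equation}
If $n=N+1$, then $\|u\|\le C(D,N)\,\kappa_N(z,0)$.
\end{lemma}

\begin{proof}
Write $u-u_0=x^nh$, so that $\|h\|\le D^n\|x^nh\|$. Since $(x-z)^nh$ vanishes at $z$, it is orthogonal to $k_z$. Hence
\[
\|x^nh\|^2=\langle x^nh,u\rangle=\int h\,\bigl[(x-z|x|^2)^n-(x-z)^n\bigr]\,\overline{k_z}\dd\mu .
\]
Both $x-z|x|^2$ and $x-z$ have modulus at most $|1-\overline zx|$, and their difference is $z(1-|x|^2)$. The bracket is therefore at most $n(1-|x|^2)|1-\overline zx|^{n-1}$ in modulus. The Cauchy--Schwarz inequality gives \eqref{eq:jet}.

Let $n=N+1$. Among the functions that agree with $u$ to order $n-1$ at $0$, the function $u_0$ has the least norm. One competitor is $Qk_0$, where $Q$ is the Taylor polynomial of $u/k_0$ of degree $n-1$. On $\Delta(0,2/D)$, Lemma~\ref{lem:basic}(b) gives
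\[
|u/k_0|\le2^{n+1}\kappa(z,\cdot)\lesssim\kappa_N(z,0).
\]
By Cauchy's estimates, $\|u_0\|\le\sup_\D|Q|\lesssim\kappa_N(z,0)$.

Put $\eta=(2nD^n)^{-1}$. The set where $1-|x|^2\le\eta|1-\overline zx|$ contributes at most $\|u\|/2$ to the right side of \eqref{eq:jet}. On its complement, $|1-\overline zx|\le(1-|x|^2)/\eta$. Therefore
\[
\|u\|^2\lesssim\|u_0\|^2+\int(1-|x|^2)^{2N+2}\kappa(z,x)^2\dd m(x).
\]
Since $\kappa(z,x)\le e^{Nd(0,x)}\kappa_N(z,0)$, Lemma~\ref{lem:basic}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ancona}]
By invariance we may assume that $a=0$ and $-1<w\le0\le z<1$. If $z-w\le1/2$, then both factors on the right are at least $3^{-N}$, and we are done.

Otherwise let $n=N+1$. Let $F$ be the real polynomial of degree at most $2n-1$ such that $F-1$ vanishes to order $n$ at $z$ and $F$ vanishes to order $n$ at $w$. Its coefficients are bounded in terms of $n$. Since $\max\{|x-z|,|x-w|\}\ge1/4$, we have on $\D$
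\[
|F-\overline F|\le2\min\{|F|,|F-1|\}\lesssim|x-z|^n|x-w|^n\le|1-zx|^n|1-wx|^n .
\]
By the reproducing property,
\[
\int(F-\overline F)\,B_w\overline{B_z}\dd\mu=\bigl(F(z)-\overline{F(w)}\bigr)B_w(z)=B_w(z).
\]
Hence $\kappa(z,w)\lesssim\|(1-zx)^nk_z\|\,\|(1-wx)^nk_w\|$, and Lemma~\ref{lem:jet} applies to each factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Estimate \eqref{eq:local} is \eqref{eq:jet} with $n=1$, after composition with a M\"obius map. Indeed, for $n=1$ we have $\|u_0\|=\kappa(z,0)$.

By the Lipschitz properties of $\log\kappa_N$ and $\log c_N$, we may assume that $y\in[z,w]$. Then \eqref{eq:A1} is Theorem~\ref{thm:ancona}.

For \eqref{eq:A2}, let $w'$ be arbitrary, and choose $y'\in[z,w']\cup[w',w]$ with $d(y,y')\le1$. If $y'\in[z,w']$, then \eqref{eq:A1} gives
\[
e^{-Nd(w,w')}\kappa(z,w')\lesssim\kappa_N(z,y')\,e^{-Nd(w,w')}\kappa_N(w',y')\le\kappa_N(z,y')\,c_N(y',w).
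\]
If $y'\in[w',w]$, then the left side is at most $e^{-Nd(w,y')}\kappa_N(z,y')$, and $e^{-Nd(w,y')}\le c_N(y',w)$. Replace $y'$ by $y$ and take the supremum over $w'$. The same argument in the first variable deduces \eqref{eq:A3} from \eqref{eq:A2}.
\end{proof}

\end{document}
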